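\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Rl}{R_{\rm long}}
\newcommand{\Rs}{R_{\rm short}}
\newcommand{\ws}{\omega_{\rm short}}
\newcommand{\wl}{\omega_{\rm long}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Null}{Null}

\title{Sharp bounds for the almost-rigidity of frameworks}
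\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holmes-Cerfon, Theran and Gortler showed that an approximate self-stress can confine a flexible framework to a small region of configuration space. We find the optimal form of their test. Its output determines a length $\ell$ and a dimensionless number $\alpha$. If $\alpha<2/\sqrt{27}$, and $x_1<x_2$ are the nonnegative roots of $x-x^3=\alpha$, then (I) the framework cannot flex further than $\ell x_1$; (II) no framework with the same edge lengths lies at a distance between $\ell x_1$ and $\ell x_2$; (III) crossing this gap changes the edge lengths by an explicit amount; (IV) there is a prestress stable framework within $\ell x_1/2$. The earlier dependence on the negative eigenvalues of the stress matrix and on the size of the framework disappears, and (IV) no longer needs a separate hypothesis. A family of linkages, in every dimension $d\ge2$, shows that the threshold $2/\sqrt{27}$ cannot be raised and attains the bounds in (I)--(III) asymptotically. We extend (I)--(III) to tensegrities and to second-order rigidity.
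\end{abstract}

\section{Introduction}

A framework is a collection of points in $\R^d$, some pairs of which are joined by bars of fixed length. Many frameworks of practical interest, such as tensegrity structures and certain clusters of spheres, are rigid without being first-order rigid. The usual way to prove this is to exhibit a self-stress that stiffens every infinitesimal flex, a property called prestress stability \cite{CW}. Such a self-stress typically exists only in special positions, so it is lost when the coordinates are measured or rounded.

The theory of \emph{almost-rigidity}, due to Holmes-Cerfon, Theran and Gortler \cite{HTG}, describes what survives. From a stress that is nearly in equilibrium, it produces a small ball that the framework cannot leave, a surrounding annulus free of other realizations, and a barrier to crossing that annulus. Under a further hypothesis it also produces a nearby rigid framework. The estimates deteriorate when the stress matrix has a large negative eigenvalue, and the further hypothesis becomes more restrictive as the framework grows. The authors left open whether their constants could be improved, and asked for examples in which the predicted outer radius is close to the truth.

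We answer both questions, using the same input as \cite{HTG}: a stress with residual force $\epsilon$, which together with springs of stiffness $\kappa$ gives the framework a stiffness of at least $\lambda$. If $z$ is the maximum degree of the graph, put
\[
\ell=\Big(\frac{2\lambda}{\kappa(z+4)}\Big)^{1/2},\qquad \alpha=\frac{2\epsilon}{\lambda\ell}\,.
\]
Our only hypothesis is $\alpha<2/\sqrt{27}$. Let $\eta_1<\eta_2$ be $\ell$ times the nonnegative roots of $x-x^3=\alpha$. Here is an informal version of our theorems, numbered to match those of \cite{HTG}.
\begin{enumerate}[(I)]
\item A continuous flex moves the framework by at most $\eta_1$.
\item No configuration with the same edge lengths lies at a distance in $(\eta_1,\eta_2)$.
\item Along any path across this annulus, the vector of squared edge lengths changes by at least an explicit amount $e^*_{\min}$.
\item There is a prestress stable framework within distance $\eta_1/2$.
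\end{enumerate}
Each statement has a weaker hypothesis and a better bound than its predecessor. In particular, every framework that passes the test for almost-rigidity is close to a rigid one. A fifth theorem shows that the cubic $x-x^3$ reflects the actual behaviour of frameworks.
\begin{enumerate}[(I)]\setcounter{enumi}{4}
\item For each positive $\alpha$ below the threshold, there are frameworks that come arbitrarily close to attaining $\eta_1$, $\eta_2$ and $e^*_{\min}$ simultaneously. For each $\alpha$ above it, there are frameworks that flex arbitrarily far compared with $\ell$.
\end{enumerate}
The radius in (IV) is optimal up to a factor that is less than $3/2$ and tends to $1$ as $\alpha\to0$.

The proofs in \cite{HTG} bound the third derivative of an energy function. We work directly with the edge equations. These are quadratic, so at a solution the linear term is exactly as large as the quadratic term, and this gives (I)--(III) quickly. For (IV) we replace energy minimization by a fixed point argument, applied to a force field chosen so that the same cubic appears. The frameworks in (V) are four-bar linkages restrained by a slightly slack tether.

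Section \ref{sec:review} fixes notation. Section \ref{sec:main} states the theorems, and Section \ref{sec:examples} applies them to examples. Section \ref{sec:quadratic} proves two propositions about general quadratic maps, and Section \ref{sec:edge} supplies the facts specific to frameworks. The theorems are proved in Section \ref{sec:proofs} and extended in Section \ref{sec:tens}. Section \ref{sec:conclusion} discusses open questions and related work.

\section{Review of rigidity theory}\label{sec:review}

A \emph{framework} $(p,\cE)$ consists of a configuration $p=(p_1,\dots,p_n)\in\R^{dn}$ and the edge set $\cE$ of a simple graph with $m$ edges and maximum degree $z\geq 2$. All norms are Euclidean. For $u,v\in\R^{dn}$ let
\[
R(u)v=\big((u_i-u_j)\cdot(v_i-v_j)\big)_{(i,j)\in\cE}\in\R^m .
\]
Then $R(p)$ is the \emph{rigidity matrix}, and $e(q)=R(q)q$ is the vector of squared edge lengths of $q$. We call $q$ \emph{equivalent} to $p$ if $e(q)=e(p)$. Since $R(u)v$ is symmetric and bilinear,
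\begin{equation}\label{expand}
e(p+u)-e(p)=2R(p)u+R(u)u\,.
\end{equation}
The framework is \emph{rigid} if all nearby equivalent configurations are congruent to $p$.

An \emph{infinitesimal flex} is a vector in $\Null R(p)$. The \emph{trivial} ones form the space $\cT=\cT(p)$ of vectors $(Sp_i+b)_{i=1}^n$, with $S$ skew-symmetric and $b\in\R^d$. If there are no others, the framework is \emph{first-order rigid}.

A \emph{stress} is a vector $\omega\in\R^m$. Its \emph{stress matrix} $\Omega$ is the symmetric matrix with $v^T\Omega v=\omega\cdot R(v)v$, and it is a \emph{self-stress} if $\omega^TR(p)=0$. The stress matrix of a self-stress annihilates $\cT$. The framework is \emph{prestress stable} if some self-stress has $v^T\Omega v>0$ for all nontrivial infinitesimal flexes $v$. It is \emph{second-order rigid} if this holds with a self-stress that may depend on $v$. Each of these three properties implies the next, and the last implies rigidity \cite{Connelly,CW}.

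\section{Main results}\label{sec:main}

\subsection{Setup}

Fix a subspace $\cC$ complementary to $\cT$, usually $\cT^\perp$, and let $\cC^p=p+\cC$. A \emph{certificate} for $(p,\cE)$ is a stress $\omega$ together with numbers $\lambda,\kappa>0$ and $\epsilon\ge0$ such that, for all $v\in\cC$,
\begin{align}
v^T\Omega v+2\kappa|R(p)v|^2&\ge\lambda|v|^2,\label{C1}\\
|\omega^TR(p)v|&\le\epsilon|v|\,.\label{C2}
\end{align}
The semidefinite programs of \cite{HTG} produce exactly these data, with $\epsilon=|\omega^TR(p)|$. If they return $\kappa=0$, any positive $\kappa$ may be used. When $v^T\Omega v>\lambda|v|^2$ for all nonzero infinitesimal flexes in $\cC$, condition \eqref{C1} holds for all large $\kappa$, by compactness \cite{CW,HTG}.

Let $\gamma>0$ be any number such that
\begin{equation}\label{gamma}
|R(v)v|\le\gamma|v|^2\qquad\text{for all }v\in\cC\,.
\end{equation}
Lemma \ref{lem:gamma} shows that $\gamma=\sqrt{z+4}$ always works. Define
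\begin{equation}\label{ell}
\ell=\frac1\gamma\Big(\frac{2\lambda}{\kappa}\Big)^{1/2},\qquad
\alpha=\frac{2\epsilon}{\lambda\ell}\,,\qquad \alpha_*=\frac{2}{\sqrt{27}}\,.
\end{equation}
The number $\alpha_*$ is the maximum of $x-x^3$ for $x\ge0$. When $\alpha<\alpha_*$, the equation $x-x^3=\alpha$ has two nonnegative roots $x_1(\alpha)<1/\sqrt3<x_2(\alpha)$, and we set
\begin{equation}\label{eta}
\eta_1=\ell x_1(\alpha)\,,\qquad \eta_2=\ell x_2(\alpha)\,.
\end{equation}
Since $x_1=\alpha/(1-x_1^2)$, we have
\begin{equation}\label{etabounds}
\frac{2\epsilon}{\lambda}\le\eta_1\le\frac{3\epsilon}{\lambda}\,,\qquad \frac{\ell}{\sqrt3}<\eta_2\le\ell\,.
\end{equation}
For small $\alpha$, $\eta_1\approx2\epsilon/\lambda$ and $\eta_2\approx\ell$.

\subsection{Theorems}

\begin{mainthm}\label{thm:inner}
Suppose $(p,\cE)$ has a certificate with
\begin{equation}\label{hyp}
\alpha<\alpha_*\,,\qquad\text{that is,}\qquad 27\kappa\gamma^2\epsilon^2<2\lambda^3 .
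\end{equation}
Then every continuous path $q(t)\in\cC^p$ with $q(0)=p$ and $e(q(t))=e(p)$ satisfies $|q(t)-p|\le\eta_1$.
\end{mainthm}

\begin{mainthm}\label{thm:outer}
Assume \eqref{hyp}. If $q\in\cC^p$ is equivalent to $p$, then $|q-p|\le\eta_1$ or $|q-p|\ge\eta_2$.
\end{mainthm}

The next theorem measures how far the configurations in the annulus are from being equivalent to $p$.

\begin{mainthm}\label{thm:barrier}
Assume \eqref{hyp}. For $\eta\in[\eta_1,\eta_2]$, let $e_{\min}(\eta)$ be the nonnegative root $\delta$ of
\begin{equation}\label{emin}
|\omega|\,\delta+\frac\kappa2(\delta+\gamma\eta^2)^2=\lambda\eta^2-2\epsilon\eta\,.
\end{equation}
If $q\in\cC^p$ and $|q-p|=\eta$, then $|e(q)-e(p)|\ge e_{\min}(\eta)$. Consequently, every continuous path in $\cC^p$ from $p$ to a point at distance at least $\eta_2$ contains a point $q$ with
\[
|e(q)-e(p)|\ \ge\ e^*_{\min}:=\max_{\eta_1\le\eta\le\eta_2}e_{\min}(\eta)>0\,.
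\]
When $\epsilon=0$,
\begin{equation}\label{estar}
e^*_{\min}=\frac{\lambda^2}{2\kappa\gamma(\lambda+\gamma|\omega|)}\,.
\end{equation}
\end{mainthm}

The same hypothesis gives a rigid framework in a ball of half the inner radius.

\begin{mainthm}\label{thm:pss}
Assume \eqref{hyp}, with $\cC=\cT^\perp$. Then there is a configuration $p_{\rm pss}\in\cC^p$ such that $|p_{\rm pss}-p|\le\eta_1/2$ and $(p_{\rm pss},\cE)$ is prestress stable. The same is true for any other $\cC$, provided $\cC+\cT(q)=\R^{dn}$ for all $q\in\cC^p$ within $\eta_1/2$ of $p$.
\end{mainthm}

The proviso says that $\cC^p$ remains transverse to the rigid motions, which is implicit in \cite{HTG} as well. The edge lengths of $p_{\rm pss}$ generally differ from those of $p$; see Section \ref{sec:quad}.

We now turn to optimality.

\begin{mainthm}\label{thm:sharp}
Let $d\ge2$ and $a>0$, with $a\ne\alpha_*$. There is a sequence of frameworks in $\R^d$ with certificates, using $\cC=\cT^\perp$ and $\gamma=\sqrt{z+4}$, such that $\ell\to1$, $\alpha\to a$, and the following holds.
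\begin{enumerate}[(a)]
\item If $a<\alpha_*$, there is a continuous path in $\cC^p$ that starts at $p$, preserves the edge lengths until it is at distance $(1-o(1))\eta_1$, ends at an equivalent configuration at distance $(1+o(1))\eta_2$, and satisfies $|e(q)-e(p)|\le(1+o(1))e^*_{\min}$ throughout.
\item If $a>\alpha_*$, there is a continuous path in $\cC^p$ that starts at $p$, preserves the edge lengths, and reaches a distance that tends to infinity along the sequence.
\end{enumerate}
\end{mainthm}

We end with two corollaries. The first removes the choice of $\cC$ from the conclusions. Let $\dist(q,p)$ be the least distance from $p$ to a configuration congruent to $q$.

\begin{corollary}\label{cor:intrinsic}
Assume \eqref{hyp}, with $\cC=\cT^\perp$. Then Theorems \ref{thm:inner}--\ref{thm:barrier} hold for all configurations and paths in $\R^{dn}$, with $\dist(q,p)$ in place of $|q-p|$.
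\end{corollary}

\begin{proof}
Let $\hat q$ be a congruent copy of $q$ nearest to $p$. Then $p$ is a congruent copy of itself nearest to $\hat q$, so $\hat q-p\perp\cT(p)$ and $\hat q\in\cC^p$. Apply Theorems \ref{thm:outer} and \ref{thm:barrier} to $\hat q$. The statements about paths follow because $\dist(q,p)$ is continuous in $q$.
\end{proof}

\begin{corollary}\label{cor:first}
Let $(p,\cE)$ be first-order rigid, and let $\sigma_0$ be the minimum of $|R(p)v|$ over unit vectors $v\in\cC$. Then Theorems \ref{thm:inner}--\ref{thm:barrier} hold with
\[
\eta_1=0\,,\qquad \eta_2=\frac{2\sigma_0}{\sqrt{z+4}}\,,\qquad e^*_{\min}=\frac{\sigma_0^2}{\sqrt{z+4}}\,.
\]
\end{corollary}

\begin{proof}
Take $\omega=0$, $\epsilon=0$, $\kappa=1$ and $\lambda=2\sigma_0^2$.
\end{proof}

The corresponding values in \cite{HTG} are about $0.31\sigma_0/\sqrt z$ and $0.26\sigma_0^2/\sqrt z$.

\begin{remark}
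A given $\eta>0$ lies in $(\eta_1,\eta_2)$ for some certificate exactly when there are $\omega$ and $\kappa>0$ with
\[
\Omega+2\kappa R(p)^TR(p)\succ\Big(\frac{\kappa\gamma^2\eta^2}{2}+\frac{2\epsilon(\omega)}{\eta}\Big)I\quad\text{on }\cC\,,
\]
where $\epsilon(\omega)$ is the least $\epsilon$ allowed by \eqref{C2}. This is a convex condition on $(\omega,\kappa)$. One can therefore search all certificates at once, without first selecting spaces of approximate flexes and stresses.
\end{remark}

\subsection{Comparison with the earlier bounds}\label{sec:compare}

The results of \cite{HTG} are expressed through
\[
L=\Big(\frac{\lambda}{8z\kappa}\Big)^{1/2},\quad \bar\mu=1-\frac{\mu_0}{\lambda}\,,\quad
\eta_1'=\frac{4\epsilon}{\lambda}\,,\quad D=\frac{\eta_1'}{L}\Big(\bar\mu^{1/2}+\frac{\eta_1'}{L}\Big),
\]
where $\mu_0$ is the least eigenvalue of $\Omega$ on $\cC$. Their first two theorems assume $D<1/2$, and their third assumes a little more. Their fourth assumes $D+\eta_1'(\eta_1'+|p|)/(2L^2)<1/2$.

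With $\gamma=\sqrt{z+4}$ we have $\ell\ge2L$, and hence $\alpha\le\eta_1'/(4L)\le\sqrt D/4$. Therefore
\begin{equation}\label{Dsuff}
D<64/27\quad\Longrightarrow\quad\alpha<\alpha_*\,,
\end{equation}
so each of the earlier hypotheses implies ours.

The earlier inner radius is $\eta_1'$, which is at least $\frac43\eta_1$ by \eqref{etabounds}. The earlier outer radius is at most $L/\sqrt{1+\bar\mu}$, whereas $\eta_2>L$. The earlier barrier is defined only for certain $\eta\le\ell/\sqrt6$, where it is the positive root of $|\omega|\delta+\frac\kappa2\delta^2=\frac13\lambda\eta^2-2\epsilon\eta$. At that root, the extra terms on the left of \eqref{emin} total at most $(\frac{\sqrt2}3+\frac16)\lambda\eta^2<\frac23\lambda\eta^2$, so $e_{\min}(\eta)$ is larger.

\section{Examples}\label{sec:examples}

\subsection{Clusters of unit spheres}

The figures in this subsection are derived from the rounded values reported in \cite[Section 4]{HTG}. We have not recomputed the certificates.

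For the cluster of $10$ spheres with $23$ contacts, those values are $|\omega|=1$, $\lambda=0.165$, $\kappa=3.26$, $\eta_1'=1.6\times10^{-7}$ and $L=0.0265$, so $z=9$. The same certificate now gives the following.
\begin{center}
\begin{tabular}{l|cccc}
 & $\eta_1$ & $\eta_2$ & $e^*_{\min}$ & bound on $|p_{\rm pss}-p|$\\\hline
\cite{HTG} & $1.6\times10^{-7}$ & $0.0065$ & $1.1\times10^{-6}$ & $1.6\times10^{-7}$\\
Theorems \ref{thm:inner}--\ref{thm:pss} & $8\times10^{-8}$ & $0.088$ & $3.1\times10^{-4}$ & $4\times10^{-8}$
\end{tabular}
\end{center}

The same paper tests the $98{,}529$ clusters of $13$ spheres found in \cite{HC}. One of them fails the earlier test for almost-rigidity, and four fail the test for a nearby prestress stable framework. The largest reported value of $D$ is $0.61$. By \eqref{Dsuff}, Theorems \ref{thm:inner}--\ref{thm:pss} apply to every cluster on the list.

\subsection{A nearly flat quadrilateral}\label{sec:quad}

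This example shows that the radius in Theorem \ref{thm:pss} is nearly optimal. Let $p^0$ place four vertices at $-3,-1,1,3$ on the horizontal axis of $\R^2$. Give the edges $12,23,34,14$ the self-stress $\omega=(3,3,3,-1)$. The infinitesimal flexes orthogonal to $\cT(p^0)$ are spanned by the vertical displacements $v=\frac12(1,-1,-1,1)$ and $(-1,3,-3,1)$. These are eigenvectors of $\Omega$, with eigenvalues $6$ and $10$.

Consider the trapezoid $p=p^0+tv$, for small $t>0$, with $\cC=\cT(p)^\perp$. We have $R(p)^T\omega=\Omega p=6tv$, so we may take $\epsilon=6t$. Given $\lambda\in(0,6)$, choose $\kappa$ so that \eqref{C1} is strict at $p^0$. Then \eqref{C1} holds at $p$ for small $t$. By shrinking $t$ and then enlarging $\kappa$, we can give $\alpha$ any value in $(0,\alpha_*)$.

A planar quadrilateral with nonzero edges has no nonzero self-stress unless it is collinear. If it is not collinear, its four edge equations are therefore independent, and it is flexible. The distance from $p$ to the collinear configurations is the smaller singular value of its centred $2\times4$ coordinate matrix, which is $t$. So no rigid framework is closer to $p$ than $\epsilon/6$.

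Letting $\lambda\to6$ shows that the radius in Theorem \ref{thm:pss} cannot be reduced below $\epsilon/\lambda$, for any $\alpha$. Our radius exceeds this by the factor $1/(1-x_1^2)$, which is less than $3/2$ and equals $1+O(\alpha^2)$.

The trapezoid has side lengths $b,2,b,6$ with $b$ slightly larger than $2$, and these admit no collinear realization. Thus $p_{\rm pss}$ cannot be required to be equivalent to $p$. (The statement in the arXiv version of \cite{HTG} includes this requirement, but the proof and discussion there show it was not intended.)

\section{Properties of a quadratic map with an approximate stress}\label{sec:quadratic}

This section does not involve frameworks. Let $X,Y$ be finite-dimensional Euclidean spaces, and let $F:X\to Y$ be given by
\[
F(u)=Au+Q(u)\,,\qquad Q(u)=B(u,u)\,,
\]
with $A$ linear and $B$ symmetric and bilinear. Assume there are $w\in Y$ and $\alpha\ge0$ such that, for all $v\in X$,
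\begin{equation}\label{normal}
|Q(v)|\le|v|^2,\qquad |w\cdot Av|\le\alpha|v|\,,\qquad w\cdot Q(v)+|Av|^2\ge|v|^2 .
\end{equation}
For unit vectors $u,v$ we have $4|B(u,v)|=|Q(u+v)-Q(u-v)|\le|u+v|^2+|u-v|^2=4$. Hence $|B(u,v)|\le|u||v|$ in general.

\begin{proposition}\label{prop:gap}
If $u\in X$ and $r=|u|$, then
\[
w\cdot F(u)+\big(|F(u)|+r^2\big)^2\ \ge\ r^2-\alpha r\,.
\]
\end{proposition}

\begin{proof}
By \eqref{normal}, $w\cdot F(u)=w\cdot Au+w\cdot Q(u)\ge-\alpha r+r^2-|Au|^2$. Also $|Au|=|F(u)-Q(u)|\le|F(u)|+r^2$.
\end{proof}

Next we look for a point at which a corrected version of $w$ is exactly in equilibrium. The derivative of $F$ is $DF(u)v=Av+2B(u,v)$.

\begin{proposition}\label{prop:stable}
Suppose $\alpha<\alpha_*$. Then there is a point $u$ with $|u|\le x_1(\alpha)/2$ such that $w'=w+4Au$ satisfies
\[
DF(u)^Tw'=0\,,\qquad w'\cdot Q(v)>0\quad\text{for all nonzero }v\in\Null DF(u)\,.
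\]
\end{proposition}

\begin{proof}
If $\alpha=0$, take $u=0$. Otherwise consider the vector field
\[
V(u)=DF(u)^T(w+4Au)
\]
on $X$. Write $r=|u|$ and $s=4|Au|$. By \eqref{normal},
\begin{align*}
V(u)\cdot u&=(w+4Au)\cdot(Au+2Q(u))\\
&\ge-\alpha r+2\big(r^2-|Au|^2\big)+4|Au|^2-8r^2|Au|\\
&=\tfrac18s^2+2r^2(1-s)-\alpha r\ =:\ \varphi(r,s)\,.
\end{align*}
Completing the square gives
\begin{equation}\label{square}
\varphi(r,s)=\tfrac18(s-8r^2)^2+r\big(2r-(2r)^3-\alpha\big)\,.
\end{equation}
Thus $V(u)\cdot u\ge0$ on the sphere of radius $r_0=x_1/2$. It follows that $V$ vanishes somewhere in the closed ball of radius $r_0$. For otherwise Brouwer's theorem would give a fixed point of $u\mapsto-r_0V(u)/|V(u)|$, and this point would lie on the sphere and have $V(u)\cdot u<0$.

Let $u$ be such a zero, so that $\varphi(r,s)\le0$ and $4r^2\le x_1^2<1/3$. We claim that $s<2/3$. This is clear if $r=0$, so suppose $r>0$ and $s\ge2/3$. Since $8r^2<2/3$, \eqref{square} gives
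\[
\varphi(r,s)\ge\varphi(r,\tfrac23)=\tfrac1{18}+\tfrac23r^2-\alpha r\ge(\alpha_*-\alpha)r>0\,,
\]
where we used the inequality of arithmetic and geometric means. This contradiction proves the claim.

Finally, let $v\neq0$ satisfy $DF(u)v=0$. Then $|Av|=2|B(u,v)|\le2r|v|$, and so
\[
w'\cdot Q(v)\ge|v|^2-|Av|^2-s|v|^2\ge(1-4r^2-s)|v|^2>0\,.\qedhere
\]
\end{proof}

\section{The edge map of a framework}\label{sec:edge}

We need two facts about frameworks. The first provides the constant in \eqref{gamma}, for which \cite{HTG} uses $2\sqrt z$.

\begin{lemma}\label{lem:gamma}
For all $v\in\R^{dn}$, $|R(v)v|^2\le(z+4)|v|^4$.
\end{lemma}

\begin{proof}
For real $a,b$,
\[
(z+4)(a^4+b^4+2za^2b^2)-z(a+b)^4=(2a^2+2b^2-zab)^2+(z+4)(z-2)a^2b^2\ge0\,.
\]
Put $a_i=|v_i|$. Each vertex lies on at most $z$ edges, so
\[
|R(v)v|^2\le\sum_{(i,j)\in\cE}(a_i+a_j)^4\le(z+4)\Big(\sum_ia_i^4+2\sum_{(i,j)\in\cE}a_i^2a_j^2\Big)\le(z+4)|v|^4.\qedhere
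\]
\end{proof}

Proposition \ref{prop:stable} gives equilibrium and stability only with respect to displacements in $\cC$. The second lemma removes this restriction. Some care is needed, because $\cC$ is chosen at $p$, and the new configuration may even have a smaller affine span.

\begin{lemma}\label{lem:slice}
Let $q\in\cC^p$, and let $\omega'$ be a stress with stress matrix $\Omega'$. Suppose that $\omega'\cdot R(q)v=0$ for all $v\in\cC$, and that $v^T\Omega'v>0$ for all nonzero $v\in\cC\cap\Null R(q)$. If $\cC+\cT(q)=\R^{dn}$, or if $\cC=\cT(p)^\perp$, then $(q,\cE)$ is prestress stable.
\end{lemma}

\begin{proof}
Suppose first that $\cC+\cT(q)=\R^{dn}$. The force $R(q)^T\omega'$ is orthogonal to both summands, so $\omega'$ is a self-stress. A nontrivial infinitesimal flex of $q$ is the sum of a nonzero one in $\cC$ and a trivial one, and $\Omega'$ annihilates the latter. This proves the first case.

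Now let $\cC=\cT(p)^\perp$. Regard configurations as $d\times n$ matrices, with $\langle u,v\rangle=\tr(uv^T)$, and translate so that $p\mathbf 1=0$. Then
\[
\cC=\{v:\ v\mathbf 1=0,\ vp^T\text{ is symmetric}\}\,.
\]
This space contains $p$, and hence $q$, so $qp^T=pq^T$. It follows that
\begin{equation}\label{skew}
S\text{ skew and }Spq^T\text{ symmetric}\quad\Longrightarrow\quad Sq\in\cC\cap\cT(q)\,.
\end{equation}
Let $W$ be the $n\times n$ graph Laplacian with weights $\omega'$. The force $R(q)^T\omega'$ is the matrix $qW$, and the quadratic form of $\Omega'$ is $\tr(vWv^T)$.

We first show that $\omega'$ is a self-stress. The force lies in $\cC^\perp=\cT(p)$, and $qW\mathbf 1=0$, so $qW=Sp$ with $S$ skew. Then $Spq^T=qWq^T$ is symmetric, so $Sq\in\cC\cap\Null R(q)$ by \eqref{skew}. The quadratic form at $Sq$ is
\[
\tr(SqWq^TS^T)=-\tr(S^3pq^T)=0\,,
\]
because $S^3$ is skew and $pq^T$ is symmetric. By hypothesis, $Sq=0$. Hence $|qW|^2=\langle qW,Sp\rangle=-\langle SqW,p\rangle=0$.

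It follows that $\Omega'$ annihilates $\cT(q)$, so $\cC\cap\cT(q)=\{0\}$. Every element of $(\cC+\cT(q))^\perp=\cT(p)\cap\cT(q)^\perp$ has the form $Sp$, with $S$ skew and $Spq^T$ symmetric. By \eqref{skew}, any such $S$ satisfies $Sq=0$.

Let $v$ be a nontrivial infinitesimal flex of $q$. Among the orthogonal matrices $O$ with $Oq=q$, choose one that maximizes $\langle Ov,p\rangle$. Then $Ov$ is also a nontrivial infinitesimal flex of $q$, with the same value of the quadratic form. If $S$ is skew and $Sq=0$, then $e^{tS}O$ fixes $q$, and differentiating at $t=0$ gives $\langle Ov,Sp\rangle=0$. Therefore $Ov\in\cC+\cT(q)$, and the form is positive at $Ov$ as in the first case.
\end{proof}

\section{Theorem proofs}\label{sec:proofs}

\subsection{The bounds}

We apply Section \ref{sec:quadratic} with $X=\cC$, $Y=\R^m$ and
\[
Au=\frac{2R(p)u}{\gamma\ell}\,,\qquad B(u,v)=\frac{R(u)v}{\gamma}\,,\qquad w=\frac{\gamma\omega}{\lambda}\,.
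\]
Then $w\cdot Q(v)=v^T\Omega v/\lambda$ and $|Av|^2=2\kappa|R(p)v|^2/\lambda$. The three conditions in \eqref{normal} are \eqref{gamma}, \eqref{C2} and \eqref{C1}. For $q=p+\ell u$, \eqref{expand} gives
\begin{equation}\label{dictionary}
F(u)=\frac{e(q)-e(p)}{\gamma\ell^2}\,,\qquad DF(u)v=\frac{2R(q)v}{\gamma\ell}\,.
\end{equation}
Multiply the inequality of Proposition \ref{prop:gap} by $\lambda\ell^2$. For any $q\in\cC^p$, with $\eta=|q-p|$ and $\delta=|e(q)-e(p)|$, we obtain
\begin{equation}\label{key}
|\omega|\,\delta+\frac\kappa2(\delta+\gamma\eta^2)^2\ \ge\ \lambda\eta^2-2\epsilon\eta\,.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:inner} and \ref{thm:outer}]
If $\delta=0$ and $\eta>0$, then \eqref{key} says that $x=\eta/\ell$ satisfies $x-x^3\le\alpha$. Hence $\eta\notin(\eta_1,\eta_2)$, which is Theorem \ref{thm:outer}. Theorem \ref{thm:inner} follows because $|q(t)-p|$ is continuous and starts at $0$.
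\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
The left side of \eqref{emin} increases strictly and without bound for $\delta\ge0$. At $\delta=0$ it is at most the right side when $\eta\in[\eta_1,\eta_2]$, and strictly less in the interior of this interval. So $e_{\min}$ is well defined, continuous, and positive in the interior, and \eqref{key} gives $\delta\ge e_{\min}(\eta)$. A path from $p$ to distance $\eta_2$ passes through every intermediate distance.

Now let $\epsilon=0$. With $y=\delta+\gamma\eta^2$, equation \eqref{emin} becomes
\[
\Big(|\omega|+\frac\lambda\gamma\Big)\delta=\frac\lambda\gamma\,y-\frac\kappa2y^2 .
\]
As $\eta$ goes from $0$ to $\ell$, $y$ goes continuously from $0$ to $2\lambda/(\kappa\gamma)$. The right side has its maximum $\lambda^2/(2\kappa\gamma^2)$ at $y=\lambda/(\kappa\gamma)$, which gives \eqref{estar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pss}]
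Take $u$ and $w'$ from Proposition \ref{prop:stable}, and put $p_{\rm pss}=p+\ell u$. Then $|p_{\rm pss}-p|\le\eta_1/2$. By \eqref{dictionary}, Lemma \ref{lem:slice} applies with $q=p_{\rm pss}$ and $\omega'=w'$.
\end{proof}

\subsection{An extremal family}\label{sec:family}

Here is the idea behind Theorem \ref{thm:sharp}. We build a four-bar linkage in which one joint moves a distance $x$ while the others barely move. A two-bar tether joins the coupler to the ground, and its slack is proportional to $x^4-x^2+ax$. If $a<\alpha_*$, the tether becomes taut at $x_1(a)$ and is long enough again at $x_2(a)$. If $a>\alpha_*$, it is slack for all $x>0$. This description is exact only in a limit, so we need a standard perturbation lemma.

\begin{lemma}\label{lem:perturb}
Let $\Psi_j,\Psi$ be $C^1$ maps between Euclidean spaces, with $\Psi_j\to\Psi$ in $C^1$ on compact sets. Let $\phi$ be a continuous path, defined on a compact interval, along which $D\Psi$ is onto. For large $j$ there are continuous paths $\phi_j$, converging uniformly to $\phi$, with $\Psi_j(\phi_j(t))=\Psi(\phi(t))$. Moreover $D\Psi_j$ is onto along $\phi_j$, and $\phi_j(t)=\phi(t)$ whenever $\Psi_j(\phi(t))=\Psi(\phi(t))$.
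\end{lemma}

\begin{proof}
Let $J(t)$ be a continuous right inverse of $D\Psi(\phi(t))$. For large $j$ and all $t$, the map $y\mapsto y-\Psi_j(\phi(t)+J(t)y)+\Psi(\phi(t))$ is $\frac12$-Lipschitz on a fixed small ball about $0$, and it moves $0$ by a uniformly vanishing amount. It therefore has a unique fixed point $y_j(t)$ in the ball, which is continuous in $t$ and tends uniformly to $0$. The paths $\phi_j=\phi+Jy_j$ have the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The sequence is indexed by an integer $k\ge d+1$, and we put $\theta=1/k$. For each $k$ we choose a small number $\tau\in(0,\theta)$, then a large integer $N$, and then a large scale $M$.

\smallskip\noindent\emph{Step 1: the framework.}
We first describe the graph and an auxiliary configuration $P$. Four vertices lie in the plane of the first two coordinates, at
\[
P_1=(0,1),\quad P_2=(0,0),\quad P_3=(a\tau,0),\quad P_4=P_3+\nu,\qquad\text{where }\nu=(-1,\tau).
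\]
They are joined by the edges $12,13,23,34$. They are also joined to new vertices, called anchors, as follows.
\begin{itemize}[nosep]
\item Vertex $1$ is joined to $k$ anchors, all placed at $P_1$. Vertex $2$ is joined to one anchor at $P_2$, and vertex $4$ to one anchor at $P_4$. We call these $k+2$ edges \emph{short}, and all other edges \emph{long}.
\item For $i\le4$ and $3\le j\le d$, vertex $i$ is joined to an anchor at unit distance from $P_i$ in the $j$th coordinate direction.
\end{itemize}
To hold the anchors, choose a $d$-simplex none of whose facet hyperplanes contains an anchor. Place a sequence of $N$ further vertices cyclically at its corners, and join two of them if their indices differ by at most $d$. Join each anchor to $d$ consecutive vertices of this sequence, using no vertex twice. These $N$ vertices and the anchors form the \emph{ground}. It is first-order rigid at $P$, since it is built from a simplex by repeatedly adding a vertex with $d$ linearly independent edges. The maximum degree is $z=k+d$, attained at vertex $1$.

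Let $\pi$ be the orthogonal projection onto $\cT(P)^\perp$. A trivial flex of $P$ is determined linearly by its values at the corners of the simplex, so a unit one has entries of size $O(N^{-1/2})$. We choose $N$ so large that
\begin{equation}\label{heavy}
|\pi u|\le|u|\le(1+\theta)|\pi u|\qquad\text{for all $u$ supported on vertices $1,\dots,4$.}
\end{equation}

The actual configuration $p$ is obtained from $MP$ by moving the anchors of the short edges at vertex $i$ by $-b_i$, where
\[
b_1=\Big(0,-\frac1{2\tau}\Big),\qquad b_2=\Big(-\frac c2,0\Big),\qquad b_4=\frac\nu4\,,\qquad c=1-a\tau^2 .
\]
For large $M$ all edges of $p$ have positive length. As $M\to\infty$ we have $p/M\to P$ and $\cT(p)\to\cT(P)$.

Write $\Rl$ and $\Rs$ for the long and short rows of $R$. The matrix $\Rs(p)$ does not depend on $M$. A trivial flex of $P$ takes the same value at both ends of a short edge, so
\begin{equation}\label{invariance}
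\Rs(p)\pi u=\Rs(p)u\,,\qquad \Rs(\pi u)\pi u=\Rs(u)u\,.
\end{equation}

\smallskip\noindent\emph{Step 2: the displacements allowed by the long edges.}
Since the ground is first-order rigid, $\Null\Rl(P)=\cT(P)\oplus\cL$, where $\cL$ consists of the null vectors that vanish on the ground. Solving the linear equations shows that $\cL$ is four-dimensional. Its elements are planar, and have coordinates $(x,y,\xi,s)$ given by
\begin{align*}
u_1&=(x,\ \tau y), & u_3&=\big(\tau^2\xi/c,\ \ \tau(y-ax)+a\tau^3\xi/c\big),\\
u_2&=(\tau^2\xi/c,\ \tau y), & u_4&=\tau^2\rho\,\nu/|\nu|^2+\tau s\,\nu^\perp .
\end{align*}
Here $\nu^\perp$ is a unit vector in the plane perpendicular to $\nu$, and $\rho=y-ax-\xi$, so that $\nu\cdot u_3=\nu\cdot u_4=\tau^2\rho$. The squared length of a short edge at vertex $i$ changes by $f_i=2b_i\cdot u_i+|u_i|^2$. On $\cL$,
\begin{equation}\label{fi}
\begin{aligned}
f_1&=-y+(x^2+\tau^2y^2),\\
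\tau^{-2}f_2&=-\xi+(y^2+\tau^2\xi^2/c^2),\\
\tau^{-2}f_4&=\rho/2+(s^2+\tau^2\rho^2/|\nu|^2).
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 3: the certificate.}
Let $\ws$ equal $1/k$ on each short edge at vertex $1$, $-\tau^{-2}$ on the one at vertex $2$, and $2\tau^{-2}$ on the one at vertex $4$. Set
\[
\lambda=1-\theta\,,\qquad\kappa=\frac{2(1+\theta)}{k}\,,\qquad\epsilon=\frac{a(1+2\theta)}2\,.
\]
Since $\gamma^2=k+d+4$, we have $\kappa\gamma^2\to2$, $\ell\to1$ and $\alpha\to a$ as $k\to\infty$.

We begin with \eqref{C2}. By the linear terms in \eqref{fi},
\[
2\,\ws\cdot\Rs(p)u=-y+\xi+\rho=-ax\qquad\text{for }u\in\cL\,.
\]
Let $g$ be the orthogonal projection of $\Rs(p)^T\ws$ onto $\Null\Rl(P)$. It is orthogonal to $\cT(P)$ by \eqref{invariance}, so $g=\pi u$ for some $u\in\cL$. Then $|g|^2=\ws\cdot\Rs(p)u\le a|u|/2$, and \eqref{heavy} gives $|g|\le a(1+\theta)/2<\epsilon$. By the definition of $g$ there is a vector $\wl$ with
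\[
g=\Rs(p)^T\ws+\Rl(P)^T\wl\,.
\]
Take $\omega=(\ws,\wl/M)$. Then $R(p)^T\omega\to g$ as $M\to\infty$, so \eqref{C2} holds for large $M$.

For \eqref{C1}, consider the quadratic form
\[
K(u)=\ws\cdot\Rs(u)u+2\kappa|\Rs(p)u|^2-\lambda|u|^2 .
\]
Express it on $\cL$ in the coordinates $(x,y,\zeta,s)$, where $\zeta=\tau\xi$, and let $\tau\to0$. Then $\tau\rho\to-\zeta$ and $|u|^2\to x^2$. By \eqref{fi}, $K$ converges to
\[
(x^2-y^2-\zeta^2+2s^2+2\zeta^2)+(1+\theta)y^2-(1-\theta)x^2=\theta x^2+\theta y^2+\zeta^2+2s^2 .
\]
So $K$ is positive definite on $\cL$ for small $\tau$. By \eqref{invariance} we have $K(\pi u)\ge K(u)$, so it is also positive definite on $\pi\cL$.

Suppose \eqref{C1} failed for arbitrarily large $M$, at unit vectors $v_M\in\cT(p)^\perp$. Since $\omega$ stays bounded as $M\to\infty$, so does $R(p)v_M$, and therefore $\Rl(p/M)v_M\to0$. A limit point $v$ of the $v_M$ is then a unit vector in $\Null\Rl(P)\cap\cT(P)^\perp=\pi\cL$. The stress on the long edges tends to $0$, so $K(v)\le0$, a contradiction. Hence \eqref{C1} holds for large $M$.

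\smallskip\noindent\emph{Step 4: the path.}
In the coordinates $(x,y,\xi,s)$, the map $(f_1,\tau^{-2}f_2,\tau^{-2}f_4)$ converges as $\tau\to0$, in $C^1$ on compact sets, to
\[
\Psi=\Big(x^2-y,\ \ y^2-\xi,\ \ s^2+\tfrac12(y-ax-\xi)\Big).
\]
Put $h(x)=x^2-x^4-ax$ and $\beta(x)=(1+\theta)\max(h(x),0)$. Let $x$ run over $[0,x_2(a)]$ if $a<\alpha_*$, and over $[0,k]$ if $a>\alpha_*$. Define a path starting at the origin by
\[
y=x^2,\qquad \xi=x^4+\beta/5\,,\qquad s=\sqrt{(\beta-h)/2}\,.
\]
Along it, $\Psi=(0,-\beta/5,2\beta/5)$. The gradients of the components of $\Psi$ are
\[
(2x,-1,0,0),\qquad(0,2y,-1,0),\qquad\tfrac12(-a,1,-1,4s).
\]
When $y=x^2$, these are dependent only if $s=0$ and $h'(x)=0$. On our path $s$ vanishes only at roots of $h$, and these are simple because $a\ne0,\alpha_*$. So $D\Psi$ is onto along the path.

We now apply Lemma \ref{lem:perturb} twice. For small $\tau$, it gives a nearby path in $\cL$ that starts at $0$ and satisfies
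\begin{equation}\label{values}
(f_1,f_2,f_4)=\tau^2(0,-\beta/5,2\beta/5)\,,
\end{equation}
and along which the restriction of $(f_1,f_2,f_4)$ to $\cL$ has surjective derivative.

Next allow all displacements $u\in\R^{4d}$ of vertices $1,\dots,4$, keeping the ground fixed. Append to $(f_1,f_2,f_4)$ the changes in the squared lengths of the $4d-4$ long edges at these vertices, divided by $2M$. As $M\to\infty$, the appended components converge in $C^1$ on compact sets to the corresponding entries of $\Rl(P)u$. This linear map has kernel $\cL$, so it is onto, and hence the whole limit map has surjective derivative along the path. For large $M$ the lemma gives a path $p+u(x)$, with $u(0)=0$, on which all long edges keep their lengths and \eqref{values} holds. Thus
\begin{equation}\label{change}
|e(p+u(x))-e(p)|=\tau^2\beta(x)/\sqrt5\,.
\end{equation}
By the formulas in Step 2, we can also arrange that $\big||u(x)|-x\big|\le\theta$ along the path.

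Finally we move the path into $\cC^p$. For $p',q'$ near $P$, let $\sigma(q',p')$ be the congruent copy of $q'$ nearest to $p'$. It is found by aligning the centroids and applying the orthogonal polar factor of the $d\times d$ cross-covariance matrix \cite{Kabsch}. That matrix is invertible near $(P,P)$, so $\sigma$ is smooth there. As a function of $q'$, $\sigma$ is constant on congruence classes and is the identity on $p'+\cT(p')^\perp$ near $p'$. Its derivative at $q'=p'$ is therefore the orthogonal projection onto $\cT(p')^\perp$. Put
\[
q(x)=M\,\sigma\big((p+u(x))/M,\ p/M\big)\,.
\]
This is a continuous path in $\cC^p$ that starts at $p$, and $q(x)$ is congruent to $p+u(x)$. As $M\to\infty$, $q(x)-p-\pi u(x)\to0$ uniformly. By \eqref{heavy}, for large $M$,
\begin{equation}\label{distance}
\frac{x}{1+\theta}-2\theta\ \le\ |q(x)-p|\ \le\ x+2\theta\,.
\end{equation}

\smallskip\noindent\emph{Step 5: the limit $k\to\infty$.}
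If $a>\alpha_*$, then $\beta=0$ on $[0,k]$, and (b) follows from \eqref{change} and \eqref{distance}.

If $a<\alpha_*$, then $\beta$ vanishes on $[0,x_1(a)]$ and at $x_2(a)$. Since $\eta_i\to x_i(a)$, this proves the claims in (a) about distances. For the barrier, let $x_0\in(x_1(a),x_2(a))$ maximize $h$ on $[0,x_2(a)]$. With $M$ large, $|\omega|=(1+o(1))\sqrt5\,\tau^{-2}$, which tends to infinity. So \eqref{emin} shows first that $e_{\min}(x_0)\to0$, and then that $|\omega|\,e_{\min}(x_0)\to h(x_0)>0$. By \eqref{change},
\[
\max_x|e(q(x))-e(p)|=(1+o(1))\frac{h(x_0)}{|\omega|}\le(1+o(1))\,e^*_{\min}\,.\qedhere
\]
\end{proof}

\section{Extension to tensegrities and second-order rigidity}\label{sec:tens}

In a tensegrity each edge is a bar, a cable, or a strut. Cables may shorten and struts may lengthen. Define $\Pi:\R^m\to\R^m$ coordinatewise, by sending $y$ to $y$ on bars, to $\max(y,0)$ on cables, and to $\min(y,0)$ on struts. A configuration $q$ satisfies the constraints exactly when $\Pi(e(q)-e(p))=0$. A stress is \emph{proper} if $\Pi\omega=\omega$.

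The extension to tensegrities sketched in \cite{HTG} covers only configurations whose edge lengths are close to those of $p$. The next theorem has no such restriction. It also lets the stress depend on the direction of motion, which enlarges its scope even when all edges are bars.

\begin{mainthm}\label{thm:tens}
Let $\lambda,\kappa>0$ and $\epsilon,\bar\omega\ge0$ satisfy \eqref{hyp}. Suppose that for each $v\in\cC$ there is a proper stress $\omega$ with $|\omega|\le\bar\omega$ that satisfies \eqref{C2} and
\begin{equation}\label{Ctens}
v^T\Omega v+2\kappa|\Pi R(p)v|^2\ge\lambda|v|^2 .
\end{equation}
Then Theorems \ref{thm:inner}--\ref{thm:barrier} hold with $\Pi(e(q)-e(p))$ in place of $e(q)-e(p)$, and $\bar\omega$ in place of $|\omega|$.

Such constants exist with $\epsilon=0$ if and only if, for each nonzero $v\in\cC$ with $\Pi R(p)v=0$, some proper self-stress has $v^T\Omega v>0$.
\end{mainthm}

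\begin{proof}
Let $v=q-p$, $\eta=|v|$ and $\delta=|\Pi(e(q)-e(p))|$, and take the stress belonging to $v$. Since $\omega$ is proper, $\omega\cdot y\le\omega\cdot\Pi y$ for all $y$. Since $\Pi$ is $1$-Lipschitz and positively homogeneous, \eqref{expand} gives $2|\Pi R(p)v|\le\delta+\gamma\eta^2$. Hence
\[
\bar\omega\,\delta\ge\omega\cdot(e(q)-e(p))\ge-2\epsilon\eta+\lambda\eta^2-\frac\kappa2(\delta+\gamma\eta^2)^2 .
\]
This is \eqref{key}, from which Theorems \ref{thm:inner}--\ref{thm:barrier} were deduced.

In the last statement, necessity is immediate. For sufficiency, the unit vectors $v\in\cC$ with $\Pi R(p)v=0$ form a compact set. So there are finitely many proper self-stresses, with matrices $\Omega_j$, and a number $\lambda>0$, such that $\max_jv^T\Omega_jv>\lambda$ on this set. On the compact set of unit vectors in $\cC$ where this inequality fails, $|\Pi R(p)v|$ has a positive lower bound. Thus \eqref{Ctens} holds for large $\kappa$.
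\end{proof}

The condition in the last statement is the stress test for second-order rigidity of Connelly and Whiteley \cite{CW}. So Theorem \ref{thm:tens} is a quantitative form of the theorem that second-order rigidity implies rigidity \cite{Connelly,CW}. For bar frameworks, Gortler, Holmes-Cerfon and Theran \cite{GHT} determine the order of energy growth near a second-order rigid configuration. Theorem \ref{thm:tens} adds an explicit constant and radius, and allows the stresses to be approximate.

\section{Conclusion}\label{sec:conclusion}

A certificate of almost-rigidity is governed by the single number $\alpha$. Below $2/\sqrt{27}$, the roots of $x-x^3=\alpha$ give the best possible inner and outer radii, and a rigid framework lies nearby. Above it, the certificate does not confine the framework. We finish with what remains open and with related work.

\paragraph{The remaining constants}
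The frameworks in Theorem \ref{thm:sharp} have large degree and large stress. We have not determined the exact constants for a fixed small $z$, or the exact barrier for a fixed value of $\gamma|\omega|/\lambda$. We also do not claim that $\alpha_*$ is the best threshold for Theorem \ref{thm:pss} alone, since a framework that flexes far may still be close to a rigid one. Our proof of that theorem needs a single stress, and we do not know whether it has an analogue under the hypothesis of Theorem \ref{thm:tens}.

\paragraph{The choice of $\cC$}
The effect of this choice was raised as a question in \cite{HTG}. Corollary \ref{cor:intrinsic} shows that $\cT^\perp$ gives statements that are invariant under congruence. For an exact self-stress it is also the best choice. The left side of \eqref{C1} is then unchanged by orthogonal projection from $\cC$ onto $\cT^\perp$. This projection multiplies lengths by a factor between $\sin\vartheta$ and $1$, where $\vartheta$ is the least angle between $\cC$ and $\cT$. So for fixed $\omega,\kappa,\gamma$, the best $\eta_2$ on $\cC$ is between $\sin\vartheta$ and $1$ times the best $\eta_2$ on $\cT^\perp$.

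\paragraph{Point estimates for singular zeros}
Our theorems resemble the Newton--Kantorovich theorem, with a cubic in place of its quadratic. Dedieu and Shub \cite{DS} and Hao, Jiang, Li and Zhi \cite{HJLZ} give criteria of this kind for clusters of complex zeros of square systems, near a point where the Jacobian has corank one. Here the system is real, it need not be square, its corank is arbitrary, and its solution set may have positive dimension.

\paragraph{Direct computation}
Frohmader and Heaton \cite{FH} use homotopy continuation to test whether a sphere about $p$ contains an equivalent configuration. Nawratil \cite{Nawratil} computes the strain needed for a framework to snap or to become shaky. These methods use the full edge equations, so they can do better than a certificate on a particular framework. Theorem \ref{thm:sharp} shows that any general improvement of our radii must use more information than $\ell$ and $\alpha$.

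\end{document}
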